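# Flat Coverings of Closed Subschemes and fppf Direct Images

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study direct images of sheaves in the fppf topology. We show that the direct image along a finitely presented closed immersion is exact only if the immersion is open. This answers a question of de Jong which is recorded in the Stacks Project. More generally, a finite morphism of finite presentation is either étale or has non-zero higher direct images in every degree. The proof combines descent along generalised coverings with an explicit flat covering of degree four. In the opposite direction, we prove that flat coverings of closed subschemes of a Dedekind scheme lift up to refinement, and that no other normal Noetherian schemes have this property. As an application, we show that the rings $\overline{\mathbb Z}_p/p^n$ are local for the fppf topology, although fppf-local rings are not closed under quotients.

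## 1 Introduction and main results

Sheaves on a closed subscheme are routinely studied by pushing them forward to the ambient scheme. In the Zariski and étale topologies nothing is lost in this way: the direct image along a closed immersion $i\colon Z\to X$ is exact, so that $H^n(Z,K)\cong H^n(X,i_*K)$. The reason is that coverings of $Z$ lift to coverings of $X$, up to refinement. The same holds for the smooth and syntomic topologies, where it suffices to lift equations [SP, Tag 04C4]. For a general flat algebra, the relations among the equations need not survive lifting.

This difficulty can be expressed in terms of the generalised spaces studied by Bunk [Bun23]. There, a sheaf on a site is extended to all presheaves by homotopy right Kan extension, and the extension is shown to satisfy descent along local epimorphisms, also called generalised coverings. For an fppf covering $V\to Z$, the direct image $i_*V$ is such a generalised space over $X$, and it is usually not representable. The morphism $i_*V\to X$ is a generalised covering precisely if there are an fppf covering $X'\to X$ and a $Z$-morphism $X'\times_XZ\to V$. In this case we say that $V\to Z$ *lifts to $X$*.

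This leads to two questions:

1. For which closed immersions, or more generally finite morphisms, is the fppf direct image exact? If it is not exact, does it at least have finite cohomological dimension?
2. For which schemes $X$ does every fppf covering of every closed subscheme lift to $X$?

Exactness for closed immersions was raised as a question by de Jong (see [dJ11]). The Stacks Project expects it to fail and asks for an example [SP, Tag 04C5]. Gabber and Kelly [GK15] proved exactness for several topologies, including the cdh and h topologies, by describing their points. The qfh topology is an exception to their result. The points of the fppf topology were studied further by Schröer [Sch17]. For ramified finite morphisms exactness fails for an elementary reason (see Proposition 3.4), but to our knowledge no closed immersion was known for which it fails.

We answer the first question for all finite morphisms of finite presentation (see Theorem 4.1).

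**Theorem 1.1.** *Let $f\colon Y\to X$ be a finite morphism of finite presentation. The following are equivalent:*

1. *The morphism $f$ is étale.*
2. *The functor $f_*$ preserves local epimorphisms of fppf sheaves of sets.*
3. *The functor $f_*$ is exact on abelian fppf sheaves.*
4. *The functor $R^nf_*$ on abelian fppf sheaves vanishes for some $n\geq1$.*

*If $f$ is not étale, then for each non-zero ring $\Lambda$ there is a sheaf of $\Lambda$-modules $K$ with $R^nf_*K\neq0$ for all $n\geq1$.*

Thus exactness fails for the origin in the affine line over any field $k$, for $\operatorname{Spec}k\to\operatorname{Spec}k[\varepsilon]/(\varepsilon^2)$, and for $\operatorname{Spec}\mathbb F_p\to\operatorname{Spec}\mathbb Z/p^2$. It also fails on the small flat sites (Remark 4.2).

In these examples the covering which does not lift appears after a finite flat base change. The second question concerns $X$ itself, and here the answer depends on the dimension (see Theorems 4.3 and 4.5).

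**Theorem 1.2.** *Let $X$ be a Noetherian scheme.*

1. *If $\dim X\geq2$, then some closed subscheme of $X$ has an fppf covering which does not lift to $X$.*
2. *If $X$ is regular and $\dim X\leq1$, then every fppf covering of every closed subscheme lifts to $X$.*

*In particular, a normal Noetherian scheme has this lifting property if and only if its dimension is at most one.*

A local ring is *fppf-local* if every fppf covering of its spectrum has a section. These rings play the role that strictly henselian rings play in the étale topology [dJ11, GK15, Sch17]. In Section 4.3 we deduce:

**Corollary 1.3.**

1. *Every non-zero quotient of a valuation ring with algebraically closed fraction field is fppf-local. In particular, every non-zero flat $\mathbb Z/p^n$-algebra of finite type maps to $\overline{\mathbb Z}_p/p^n$.*
2. *Let $R$ be a two-dimensional henselian Noetherian local domain with system of parameters $u,v$, and let $R^+$ be its absolute integral closure. Then $R^+$ is fppf-local, but $R^+/(uv(u-v))$ is not.*

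The proofs have three ingredients. In Section 2 we use descent along generalised coverings to attach a cohomology class in each degree to a local epimorphism. We show that each of these classes, on its own, detects sections over strictly henselian rings. In Section 3 we construct a covering of three concurrent lines in the plane which does not lift. The third ingredient, needed for Theorem 1.2(2), is a result on blow-ups and modules of finite projective dimension. We prove it in Appendix A.

We do not classify closed immersions which are not of finite presentation. The second question also remains open for non-normal schemes of dimension at most one.

### Conventions

**Sites.** All schemes lie in a fixed universe, and sheaves take values in a larger one. We write $\mathrm{Sch}_X$ for the category of $X$-schemes with the fppf topology. Sheaves and cohomology refer to this site unless stated otherwise. A *covering* is a flat surjective morphism which is locally of finite presentation. Rings are commutative.

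**Direct images.** Given $f\colon Y\to X$ and $T\in\mathrm{Sch}_X$, we put $T_Y=T\times_XY$. Then $(f_*K)(T)=K(T_Y)$, and $R^nf_*K$ is the sheafification of $T\mapsto H^n(T_Y,K)$.

**Standard facts.** We use the following two results.

- **(F1)** Every covering is refined by a locally quasi-finite covering. Over a henselian local ring $S$, every covering is therefore refined by $\operatorname{Spec}S_1\to\operatorname{Spec}S$, for some local $S$-algebra $S_1$ which is finite and free [EGA, 17.16.2, 18.5.11].
- **(F2)** (Cartan's criterion [SP, Tag 03F9].) Let $\mathscr B$ be a class of objects of a site, and let $K$ be an abelian sheaf. Suppose that each object of $\mathscr B$ has a cofinal system of coverings whose Čech nerves lie in $\mathscr B$ and on which $K$ has no higher Čech cohomology. Then $H^j(T,K)=0$ for all $T\in\mathscr B$ and $j>0$.

## 2 Generalised coverings and their obstruction classes

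Throughout this section we fix a scheme $Y$ and a non-zero ring $\Lambda$.

### 2.1 Local epimorphisms and Čech nerves

**Definition 2.1.** A morphism $\pi\colon V\to U$ of presheaves on $\mathrm{Sch}_Y$ is a *local epimorphism*, or *generalised covering*, if every section of $U$ lifts to $V$ on the members of some fppf covering family.

For a presheaf of sets $F$, let $\Lambda[F]$ be the sheafification of the presheaf of free modules $T\mapsto\Lambda[F(T)]$. Given a local epimorphism $\pi\colon V\to U$, let $V^{[m]}$ be the $m$-fold fibre power of $V$ over $U$, with $V^{[0]}=U$. The Čech nerve of $\pi$ gives a complex of sheaves
$$
\cdots\longrightarrow\Lambda[V^{[2]}]\longrightarrow\Lambda[V^{[1]}]\longrightarrow\Lambda[U]\longrightarrow0 .
$$
This complex is exact. That is the linear form of descent along generalised coverings ([DHI04, Cor. A.3], [Bun23, Thm. 1.1]). It can also be seen directly: before sheafification the Čech nerve resolves the free module on the image presheaf of $\pi$, and this image has the same sheafification as $U$.

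Put $K_0=\Lambda[U]$, and $K_n=\ker(\Lambda[V^{[n]}]\to\Lambda[V^{[n-1]}])$ for $n\geq1$. We obtain short exact sequences
$$
0\longrightarrow K_n\longrightarrow\Lambda[V^{[n]}]\longrightarrow K_{n-1}\longrightarrow0 .
$$

**Definition 2.2.** Let $T\in\mathrm{Sch}_Y$ and $g\in U(T)$. The *obstruction classes* $e_n(g)\in H^n(T,K_n)$ are defined inductively: $e_0(g)=[g]$, and $e_n(g)$ is the image of $e_{n-1}(g)$ under the connecting homomorphism.

These classes are natural in $T$. They are sheaf-theoretic analogues of the classes used by Schwarz to study the genus of a fibration [Sch66].

### 2.2 Free sheaves on strictly henselian rings

The following lemma is folklore. We include its short proof.

**Lemma 2.3.** *Let $A^\bullet$ be a cosimplicial set, and let $A^{-1}$ be the equaliser of $A^0\rightrightarrows A^1$. Then the complex*
$$
0\longrightarrow\Lambda[A^{-1}]\longrightarrow\Lambda[A^0]\longrightarrow\Lambda[A^1]\longrightarrow\cdots
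$$
*with differential $\delta=\sum_i(-1)^id^i$ is exact.*

*Proof.* Write $d^0$ also for the inclusion $A^{-1}\to A^0$, and write $s^j$ for the codegeneracies. All the maps $d^0$ are injective. Let $\alpha\in A^m$ with $m\geq0$, and let $1\leq i\leq m+1$. We claim that $d^i\alpha$ lies in the image of $d^0$ if and only if $\alpha$ does.

One direction follows from $d^id^0=d^0d^{i-1}$. Conversely, suppose that $d^i\alpha=d^0\beta$.

- If $i\geq2$, applying $s^{i-1}$ gives $\alpha=d^0s^{i-2}\beta$.
- If $i=1$ and $m\geq1$, applying $s^1$ gives $\alpha=d^0s^0\beta$.
- If $i=1$ and $m=0$, applying $s^0$ gives $\alpha=\beta$, so that $\alpha\in A^{-1}$.

Now define $h[d^0\beta]=[\beta]$, and $h[\alpha]=0$ if $\alpha$ is not in the image of $d^0$. Then $hd^0=1$, and the claim gives $hd^i=d^{i-1}h$ for $i\geq1$. Hence $h\delta+\delta h=1$. ∎

**Proposition 2.4.** *Let $F$ be a sheaf of sets on $\mathrm{Sch}_Y$, and let $S$ be a strictly henselian local ring over $Y$. Then $H^0(S,\Lambda[F])=\Lambda[F(S)]$, and $H^j(S,\Lambda[F])=0$ for $j>0$.*

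*Proof.* Let $\mathscr B$ be the class of strictly henselian local schemes over $Y$. By (F1), the coverings given by finite free local algebras $S\to S_1$ are cofinal. The residue field extension of $S\to S_1$ is purely inseparable. Hence all tensor powers $S_1\otimes_S\cdots\otimes_SS_1$ are local, and their spectra lie in $\mathscr B$.

Apply Lemma 2.3 to $A^m=F(S_1^{\otimes(m+1)})$. Since $F$ is a sheaf, $A^{-1}=F(S)$. Thus the presheaf $T\mapsto\Lambda[F(T)]$ has an exact augmented Čech complex for each of these coverings. It follows that neither of the two plus constructions in its sheafification changes its values on $\mathscr B$. This proves the first claim, and the second follows from (F2). ∎

**Theorem 2.5.** *Let $\pi\colon V\to U$ be a local epimorphism of sheaves, let $S$ be a strictly henselian local ring over $Y$, and let $g\in U(S)$. For each $n\geq1$, the class $e_n(g)$ vanishes if and only if $g$ lifts to $V(S)$.*

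*Proof.* If $g$ lifts, then $e_1(g)=0$, and so $e_n(g)=0$ for all $n\geq1$.

Conversely, Proposition 2.4 shows that the connecting maps $H^{m-1}(S,K_{m-1})\to H^m(S,K_m)$ are injective for $m\geq2$. Thus $e_n(g)=0$ implies $e_1(g)=0$. By Proposition 2.4 again, $[g]$ then lies in the image of $\Lambda[V(S)]\to\Lambda[U(S)]$. Since $\Lambda\neq0$, the element $g$ lies in the image of $V(S)$. ∎

## 3 Flat coverings which do not lift

### 3.1 A covering of three concurrent lines

In $\mathbb Z[u,v]$ consider the elements
$$
q=uv(u-v),\qquad a=u^2+v^3,\qquad b=u+v^2,\qquad c=u^3+v^2,\qquad d=u^2+v .
$$
Expanding the products gives
$$
\Delta:=ad-bc=(1-uv)\,q .
$$

**Definition 3.1.** Let $B$ be the free $\mathbb Z[u,v]/(q)$-module with basis $1,x,y,z$, endowed with the commutative multiplication with unit $1$ and
$$
x^2=ay,\qquad xy=bz,\qquad xz=ad,\qquad y^2=bd,\qquad yz=dx,\qquad z^2=cy .
$$

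This multiplication is $\mathbb Z/4$-graded, so it describes a ramified $\mu_4$-cover of the kind studied in [Ton14].

**Lemma 3.2.** *The multiplication on $B$ is associative. Hence $\operatorname{Spec}B\to\operatorname{Spec}\mathbb Z[u,v]/(q)$ is a finite flat covering of degree four.*

*Proof.* By commutativity, it suffices to compare the bracketings of each cubic monomial in $x,y,z$ which is not a cube. Using $ad=bc$, all bracketings give the following values:

| $x^2y$ | $x^2z$ | $xy^2$ | $xyz$ | $xz^2$ | $y^2z$ | $yz^2$ |
|---|---|---|---|---|---|---|
| $abd$ | $ad\,x$ | $bd\,x$ | $ad\,y$ | $ad\,z$ | $bd\,z$ | $bcd$ |

∎

Associativity fails away from $q=0$. This forces a divisibility in every local ring over which $B$ has a point modulo $q$.

**Proposition 3.3.** *Let $O$ be a local $\mathbb Z[u,v]$-algebra whose maximal ideal contains $u$ and $v$. Suppose that there is a homomorphism of $\mathbb Z[u,v]$-algebras $B\to O/qO$. Then*
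$$
u^6\in vO+\operatorname{Ann}_O(q)\qquad\text{or}\qquad v^6\in uO+\operatorname{Ann}_O(q).
$$

*Proof.* The elements $\Delta$ and $q$ differ by a unit of $O$. Lift the images of $x,y,z$ to elements of $O$ with the same names. There are $\alpha_1,\dots,\alpha_4,\gamma\in O$ with
$$
\begin{gathered}
x^2=ay+\alpha_1\Delta,\qquad xy=bz+\alpha_2\Delta,\qquad z^2=cy+\alpha_3\Delta,\\
yz=dx+\alpha_4\Delta,\qquad xz=ad+\gamma\Delta .
\end{gathered}
$$
We compute $xyz$ in three ways:
$$
\begin{aligned}
(xz)y&=ad\,y+\Delta\gamma y,\\
x(yz)&=ad\,y+\Delta(\alpha_1d+\alpha_4x),\\
(xy)z&=bc\,y+\Delta(\alpha_3b+\alpha_2z).
\end{aligned}
$$
Comparing the first line with the other two, we obtain the following identities in $\overline O=O/(qO+\operatorname{Ann}_O(q))$:
$$
\gamma y=\alpha_1d+\alpha_4x,\qquad(1+\gamma)y=\alpha_3b+\alpha_2z .
$$
Since $O$ is local, one of $\gamma$ and $1+\gamma$ is a unit.

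Suppose that $\gamma$ is a unit. Then $y-\alpha d=\beta x$ for some $\alpha,\beta\in\overline O$. The relations of $B$ hold in $\overline O$, so squaring gives $bd+\alpha^2d^2=(2\alpha d+\beta^2a)y$. Squaring again, we find
$$
(bd+\alpha^2d^2)^2=bd\,(2\alpha d+\beta^2a)^2 .
$$
Modulo $v$ we have $b=u$ and $a=d=u^2$, and the identity becomes
$$
u^6\big((1+\alpha^2u)^2-u(2\alpha+\beta^2)^2\big)=0 .
$$
The second factor is a unit, so $u^6=0$ in $\overline O/v\overline O$. As $q\in vO$, this is the first alternative.

Suppose that $1+\gamma$ is a unit. Then $y-\alpha b=\beta z$ for some $\alpha,\beta\in\overline O$, and the same computation gives
$$
(bd+\alpha^2b^2)^2=bd\,(2\alpha b+\beta^2c)^2 .
$$
Modulo $u$ we have $d=v$ and $b=c=v^2$. We conclude as before that $v^6=0$ in $\overline O/u\overline O$. ∎

### 3.2 Finite morphisms which are not étale

We now transport this example to an arbitrary closed immersion by making $q$ equal to one of its equations.

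**Proposition 3.4.** *Let $f\colon Y\to X$ be finite, of finite presentation and not étale. Then there exist*

- *an $X$-scheme $T$ which is flat, locally of finite presentation and locally quasi-finite,*
- *a point $w\in T$, and*
- *a finite locally free covering $V\to T_Y$*

*with the following property: there is no flat local homomorphism $\mathscr O_{T,w}\to O$ for which $(\operatorname{Spec}O)_Y\to T_Y$ lifts to $V$.*

*Proof.* **Case 1: $f$ is a closed immersion.** Since $f$ is not open, we may shrink $X$ so that $X=\operatorname{Spec}R$ and $Y=\operatorname{Spec}R/I$, and so that $I_{\mathfrak p}\neq0$ for some prime $\mathfrak p\supset I$. Let $\kappa$ be the residue field of $\mathfrak p$. By Nakayama's lemma there is an $s\in I$ with non-zero image in $I\otimes_R\kappa$.

Put $g=u^7-u^6v+v^7$. The forms $q$ and $g$ have no common zero on $\mathbb P^1$ over any field, so $(q,g)\colon\mathbb A^2_{\mathbb Z}\to\mathbb A^2_{\mathbb Z}$ is finite. It is flat, being a finite surjection between regular integral schemes. Hence
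$$
T=\operatorname{Spec}R[u,v]/(q-s,\ g)
$$
is finite locally free over $X$. Its fibre over $\mathfrak p$ is $\operatorname{Spec}\kappa[u,v]/(q,g)$. This has a single point $w$, at which $u$ and $v$ vanish. Since $q=0$ on $T_Y$, we can define $V\to T_Y$ as the pullback of $\operatorname{Spec}B$.

Suppose that $\mathscr O_{T,w}\to O$ is flat and local and that a lift exists. It corresponds to a homomorphism of $\mathbb Z[u,v]$-algebras $B\to O/IO$. Choose an ideal $J$ of $R_{\mathfrak p}$ with $\mathfrak pI_{\mathfrak p}\subset J\subset I_{\mathfrak p}$ such that $s$ is a basis of the $\kappa$-vector space $I_{\mathfrak p}/J$. The local ring $O_1=O/JO$ is flat over $R_{\mathfrak p}/J$, where the annihilator of $s$ is the maximal ideal. Therefore
$$
IO_1=qO_1\qquad\text{and}\qquad\operatorname{Ann}_{O_1}(q)=\mathfrak pO_1 .
$$
Proposition 3.3, applied to $O_1$, shows that $u^6=0$ in $O/(\mathfrak p,v)$ or $v^6=0$ in $O/(\mathfrak p,u)$. These rings are faithfully flat over $\kappa[u]/(u^7)$ and $\kappa[v]/(v^7)$, respectively. This is a contradiction.

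**Case 2: $f$ is unramified.** Choose a point of $Y$ at which $f$ is not flat. After replacing $X$ by an étale neighbourhood of its image, $Y$ becomes a finite disjoint union of closed subschemes of $X$ [SP, Tag 04HJ]. One of these is not flat over $X$. We apply Case 1 to it, and we take $V\to T_Y$ to be the identity over the other summands.

**Case 3: $f$ is ramified.** Some fibre of $f$ becomes non-reduced over a finite extension $k'$ of the residue field. By shrinking $X$ and successively adjoining roots of monic polynomials, we find an affine $T$ as in the statement and a point $w\in T$ with residue field $k'$. Let $\operatorname{Spec}C$ be the non-reduced fibre of $T_Y$ over $w$, and put $N=\dim_{k'}C$. Choose a function $r$ on $T_Y$ whose image in $C$ is non-zero and nilpotent. Let $V\to T_Y$ be obtained by adjoining an $N$-th root of $r$.

A lift over $O$ would give an $N$-th root of $r$ in $C\otimes_{k'}k''$, where $k''$ is the residue field of $O$. This root would be a nilpotent element of an $N$-dimensional algebra, so its $N$-th power would vanish. But the image of $r$ in this algebra is non-zero. ∎

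**Remark 3.5.** Case 1 only uses that $I\otimes_R\kappa\neq0$ at some point of $Y$. It therefore applies to every closed immersion with this property, whether or not it is of finite presentation.

## 4 Applications to direct images, lifting and points

### 4.1 Higher direct images

**Theorem 4.1.** *Let $f\colon Y\to X$ be finite and of finite presentation.*

1. *If $f$ is étale, then $f_*$ preserves local epimorphisms of sheaves of sets.*
2. *If $f$ is not étale, then for every non-zero ring $\Lambda$ there is a sheaf of $\Lambda$-modules $K$ on $\mathrm{Sch}_Y$ with $R^nf_*K\neq0$ for all $n\geq1$.*

*Proof.* For (1), let $G\to F$ be a local epimorphism of sheaves, and consider a section of $F$ over $T_Y$. Working étale locally on $T$, we may assume that $T_Y$ is a finite disjoint union of copies of $T$. For each copy, choose a covering of $T$ over which the section lifts. Let $T'$ be the fibre product of these coverings over $T$. Then the section lifts to $G(T'_Y)$.

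For (2), take $T$, $w$ and $V\to T_Y$ from Proposition 3.4, and let $K_n$ be the sheaves attached to $V\to T_Y$ in Section 2.1. Fix $n\geq1$. The class $e_n(\mathrm{id})\in H^n(T_Y,K_n)$ defines a section of $R^nf_*K_n$ over $T$.

Suppose that this section vanishes. Then there is a covering $T'\to T$ such that $e_n(\mathrm{id})$ pulls back to zero on $T'_Y$. Let $O$ be a strict henselisation of $T'$ at a point above $w$. The homomorphism $\mathscr O_{T,w}\to O$ is flat and local. Since $f$ is finite, $(\operatorname{Spec}O)_Y$ is a finite disjoint union of strictly henselian local schemes. By Theorem 2.5, each of them lifts to $V$. This contradicts Proposition 3.4.

Thus $R^nf_*K_n\neq0$. The sheaf $K=\bigoplus_{n\geq1}K_n$ has each $K_n$ as a direct summand, so it has the required property. ∎

This proves Theorem 1.1. Indeed, Theorem 4.1 gives (1)⇒(2), (4)⇒(1) and the final assertion. The implication (2)⇒(3) holds because $f_*$ is left exact and the surjections of abelian sheaves are the local epimorphisms. The implication (3)⇒(4) is immediate.

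**Remark 4.2.** Theorem 1.1 also holds for the smaller fppf sites whose objects are required to be locally of finite presentation, or in addition flat, or in addition flat and locally quasi-finite. By (F1), restriction from the big site to any of these is exact. It sends injective sheaves to sheaves without higher Čech cohomology. By (F2), it therefore preserves the cohomology of each object. The scheme $T$ of Proposition 3.4 belongs to all these sites, so the proof above applies to the restrictions of the sheaves $K_n$.

### 4.2 Lifting coverings over a fixed base

**Theorem 4.3.** *Let $X$ be a Noetherian scheme with $\dim X\geq2$. Then there are a closed subscheme $Z\subset X$ and a covering of $Z$ which does not lift to $X$.*

*Proof.* Choose a closed point $x_0\in X$ whose local ring $R$ has dimension at least two, and a prime $\mathfrak p$ of $R$ with $\dim R/\mathfrak p=2$. Let $u,v$ be functions on an affine neighbourhood $X_0$ of $x_0$ which form a system of parameters of $R/\mathfrak p$. Let $Z_0\subset X_0$ be the zero scheme of $q=uv(u-v)$, and let $Z$ be its schematic closure in $X$. Let $V_0\to Z_0$ be the pullback of $\operatorname{Spec}B$, and consider the covering
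$$
V_0\sqcup(Z\setminus\{x_0\})\longrightarrow Z .
$$

Suppose that it lifts to a covering $X'\to X$. Let $O'$ be the local ring of $X'$ at a point above $x_0$, and put $O=O'/\mathfrak pO'$. The local scheme $\operatorname{Spec}O/qO$ maps to $V_0$, which gives a homomorphism $B\to O/qO$.

The elements $u$, $v$ and $u-v$ are non-zero in the domain $R/\mathfrak p$, over which $O$ is faithfully flat. Hence $\operatorname{Ann}_O(q)=0$. By Proposition 3.3 and faithful flatness, $u^6\in(v)$ or $v^6\in(u)$ in $R/\mathfrak p$. This is impossible for a system of parameters. ∎

The positive result in dimension one rests on the following statement, which we prove in Appendix A. For an ideal $I$ of a domain $P$ and $0\neq t\in I$, we write $P[I/t]\subset P[1/t]$ for the subalgebra generated by the fractions $h/t$ with $h\in I$.

**Theorem 4.4.** *Let $(P,\mathfrak m)$ be a regular local ring, let $I$ be an $\mathfrak m$-primary ideal, and let $0\neq t\in I$. Suppose that there is a non-zero finitely generated $P/I$-module $M$ of finite projective dimension over $P/tP$. Then $\mathfrak m\,P[I/t]\neq P[I/t]$.*

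The weaker conclusion $t\notin\mathfrak mI$ goes back to Shamash [Sha69].

**Theorem 4.5.** *Let $X$ be a regular Noetherian scheme with $\dim X\leq1$, and let $Z\subset X$ be a closed subscheme. Then every covering $V\to Z$ lifts to $X$.*

*Proof.* It suffices to find, for each $x_0\in X$, a flat morphism $X'\to X$, locally of finite presentation and with $x_0$ in its image, together with a $Z$-morphism $X'\times_XZ\to V$. This is clear if $x_0\notin Z$, or if the ideal of $Z$ vanishes near $x_0$. Otherwise we may shrink $X$ so that $X=\operatorname{Spec}R$ for a Dedekind domain $R$, and $Z=\operatorname{Spec}R/tR$ with $t\neq0$ and $R/tR$ local. Let $\mathfrak p$ be the prime of $x_0$.

By (F1) we may assume that $V=\operatorname{Spec}A$, where $A$ is local, finite and free over $R/tR$. Write $A=Q/I_0$ for a polynomial ring $Q$ over $R$ in finitely many variables. Then $t\in I_0$, and we put
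$$
C=Q[I_0/t].
$$
This $R$-algebra is finitely generated and torsion-free, hence flat. Since $I_0C=tC$, there is a homomorphism $A\to C/tC$. It remains to show that $\mathfrak pC\neq C$.

Let $(P,\mathfrak m)$ be the localisation of $Q$ at the unique prime containing $I_0$, and put $I=I_0P$. Then $P$ is regular, $I$ is $\mathfrak m$-primary, and $A=P/I$. Consider a minimal free resolution of $A$ over $P/tP$. Both $A$ and $P/tP$ are flat over $R/tR$, so its reduction modulo $\mathfrak p$ is a minimal free resolution of $A/\mathfrak pA$ over $P/\mathfrak pP$. The latter ring is regular, so the resolution is finite.

Theorem 4.4 with $M=A$ now gives $\mathfrak mP[I/t]\neq P[I/t]$. Since $P[I/t]$ is a localisation of $C$ and $\mathfrak p\subset\mathfrak m$, we obtain $\mathfrak pC\neq C$. ∎

Theorems 4.3 and 4.5 together prove Theorem 1.2.

**Example 4.6.** Every covering of $\operatorname{Spec}\mathbb Z/p^n$ lifts to $\operatorname{Spec}\mathbb Z$. This property is lost after a finite flat base change. By Proposition 3.4, the reduction modulo $p^n$ of
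$$
T=\operatorname{Spec}\mathbb Z[u,v]/\big(uv(u-v)-p^n,\ u^7-u^6v+v^7\big)
$$
has a covering of degree four which does not lift to $T$.

### 4.3 Quotients of fppf-local rings

By (F1), a henselian local ring $S$ is fppf-local if and only if every non-zero finite free $S$-algebra has an $S$-algebra homomorphism to $S$. This holds if $S$ is an integrally closed local domain with algebraically closed fraction field. Indeed, such a ring is henselian, and every non-zero finite free algebra maps to the fraction field, with image integral over $S$.

*Proof of Corollary 1.3.* For (1), let $O$ be a valuation ring with algebraically closed fraction field, and let $J$ be a proper ideal. The ring $O/J$ is henselian, and it is the filtered colimit of the rings $O/tO$ with $t\in J$. It therefore suffices to show that every non-zero finite free $O/tO$-algebra $A$ has a section, for each non-unit $t$. The case $t=0$ was treated above, so we assume that $t\neq0$.

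For a fixed rank of $A$, this assertion is a first-order sentence about the valued field, with $t$ and the structure constants of $A$ as quantified variables. By Robinson's theorem [Rob56], two algebraically closed, non-trivially valued fields satisfy the same sentences if they have the same characteristic and the same residue characteristic. We may thus assume that $O$ is the absolute integral closure of $\mathbb Q[[\tau]]$, $\mathbb F_p[[\tau]]$ or $\mathbb Z_p$.

Then $O$ is a filtered union of discrete valuation rings. One of them, say $R$, contains $t$ and lifts of the structure constants of $A$. Since $R/tR\to O/tO$ is injective, $A$ is the base change of a finite free $R/tR$-algebra $A_0$. Theorem 4.5 gives a faithfully flat $R$-algebra $C$ of finite type and a homomorphism $A_0\to C/tC$. Since $O$ is fppf-local, there is an $R$-algebra homomorphism $C\to O$. The composite $A_0\to O/tO$ induces the required section.

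For (2), the ring $R^+$ is local because $R$ is henselian, so it is fppf-local by the observation above. If $R^+/qR^+$ were fppf-local, there would be a homomorphism of $\mathbb Z[u,v]$-algebras $B\to R^+/qR^+$. Proposition 3.3 would then give $u^6\in vR^+$ or $v^6\in uR^+$. However, $R$ has a prime containing $v$ but not $u$, and a prime containing $u$ but not $v$. By lying over, so does $R^+$. This is a contradiction. ∎

## A Proof of Theorem 4.4

We construct a two-periodic complex on a vector bundle over the blow-up of $I$, and we compare its restrictions to two sections. The construction uses the higher homotopies of Shamash and Eisenbud [Sha69, Eis80]. Localised invariants of two-periodic complexes also appear in work of Polishchuk and Vaintrob [PV01].

Let $k=P/\mathfrak m$, and choose generators $f_0=t,f_1,\dots,f_r$ of $I$. We assume that $\mathfrak mP[I/t]=P[I/t]$ and derive a contradiction.

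**Higher homotopies.** Let $(L,\partial)$ be a finite free resolution of $M$ over $P$. There are endomorphisms $\sigma_\alpha$ of $L$ of degree $2|\alpha|-1$, indexed by $\alpha\in\mathbb N^{r+1}$, such that $\sigma_0=\partial$ and such that the odd endomorphism $D=\sum_\alpha\sigma_\alpha\xi^\alpha$ of $L\otimes_PP[\xi_0,\dots,\xi_r]$ satisfies
$$
D^2=\xi_0f_0+\cdots+\xi_rf_r. \tag{$*$}
$$
We recall the construction from [Eis80, Thm. 7.1]. For $|\alpha|=1$, take null-homotopies of the $f_j$, which exist because $IM=0$. For $|\alpha|\geq2$, the relations of lower order show that
$$
\sum_{\beta+\gamma=\alpha,\ \beta,\gamma\neq0}\sigma_\beta\sigma_\gamma
$$
commutes with $\partial$. It has positive degree and $L$ is a resolution, so it is null-homotopic. Take $\sigma_\alpha$ to be the negative of a null-homotopy. The sum defining $D$ is finite because $L$ is bounded.

Let $e=(1,0,\dots,0)$, and let $D(e)$ be the value of $D$ at $\xi=e$.

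**Lemma A.1.** *The $\mathbb Z/2$-graded complex $(L\otimes_Pk,D(e))$ is exact.*

*Proof.* The maps $\sigma_{me}$, for $m\geq0$, are higher homotopies for the non-zero-divisor $t$. By Shamash's theorem ([Sha69], [Eis80, Thm. 7.2]), the module $M$ has a free resolution over $P/tP$ with $n$-th term $\bigoplus_{i\geq0}L_{n-2i}\otimes_PP/tP$. Its differential maps the $i$-th summand to the $(i-m)$-th summand by $\sigma_{me}$.

In large degrees this resolution is the two-periodic complex $(L\otimes_PP/tP,D(e))$. The homology of $(L\otimes_Pk,D(e))$ therefore consists of the groups $\operatorname{Tor}^{P/tP}_n(M,k)$ for large $n$. These vanish by hypothesis. ∎

**A two-periodic complex.** Let $W\to\operatorname{Spec}P$ be the blow-up of $I$, and let $W_0$ be its reduced fibre over $\mathfrak m$. The $f_j$ define a surjection from $\mathscr O_W^{r+1}$ onto the line bundle $I\mathscr O_W$. Let
$$
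E\subset W\times\mathbb A^{r+1}
$$
be the total space of its kernel. This is a vector bundle of rank $r$ over $W$. We write $\rho\colon E_0\to W_0$ for its restriction to $W_0$.

The function $\sum_j\xi_jf_j$ vanishes on $E$. By $(*)$, the pair
$$
\mathscr P=(L\otimes_P\mathscr O_E,\ D)
$$
is a $\mathbb Z/2$-graded complex of vector bundles on $E$. Let $\mathscr H^+$ and $\mathscr H^-$ be its even and odd homology sheaves.

Differentiating $(*)$ with respect to $\xi_j$ shows that multiplication by $f_j$ is null-homotopic on $\mathscr P$. Since $I$ is $\mathfrak m$-primary, the sheaves $\mathscr H^\pm$ are supported on $E_0$. Let $G$ be the Grothendieck group of coherent sheaves on $E$ with support in $E_0$, and put
$$
\theta=[\mathscr H^+]-[\mathscr H^-]\in G .
$$

**Lemma A.2.** *The class $\theta$ vanishes.*

*Proof.* The open subset of $W$ on which $t$ generates $I\mathscr O_W$ is $\operatorname{Spec}P[I/t]$. By our assumption it does not meet $W_0$. Hence $t$, viewed as a section of $I\mathscr O_W$, vanishes at every point of $W_0$. Since $W_0$ is reduced, the constant vector $e$ defines a section $e\colon W_0\to E_0$ of $\rho$.

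The fibre of $\mathscr P$ at a point of $e(W_0)$ is obtained from $(L\otimes_Pk,D(e))$ by a field extension. It is contractible by Lemma A.1. Lift a contracting homotopy to an odd endomorphism $h$ of the stalk of $\mathscr P$. Then $Dh+hD$ is a null-homotopic chain map, and it is invertible by Nakayama's lemma. So the stalk is exact, and the supports of $\mathscr H^\pm$ do not meet $e(W_0)$.

Write $G_0$ for the Grothendieck group of coherent sheaves. Filtering by the powers of the ideal of $E_0$ identifies $G$ with $G_0(E_0)$ [Qui73, §5, Thm. 4]. Under this identification, $\theta$ is a combination of sheaves whose supports avoid $e(W_0)$. It is therefore annihilated by the homomorphism
$$
e^!\colon G_0(E_0)\longrightarrow G_0(W_0),\qquad[N]\longmapsto\sum_i(-1)^i\big[\mathscr Tor_i^{E_0}(N,\mathscr O_{e(W_0)})\big],
$$
which is defined because $e$ is a regular immersion.

We have $e^!\rho^*=1$. Moreover, $\rho^*\colon G_0(W_0)\to G_0(E_0)$ is bijective because $\rho$ is a vector bundle [Qui73, §7, Prop. 4.1]. Thus $e^!$ is injective, and $\theta=0$. ∎

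**Restriction to the zero section.** Identify $W$ with the zero section of $E$. For a coherent sheaf $N$ on $E$ with support in the projective $k$-scheme $W_0$, put
$$
\chi(N)=\sum_i(-1)^i\operatorname{length}_PH^i(E,N).
$$
Let $\mathscr C_\bullet$ be the Koszul resolution of $\mathscr O_W$ on $E$. It is a bounded complex of vector bundles. If $N$ is supported on $E_0$, then the sheaves $\mathscr Tor_i^E(N,\mathscr O_W)$ are supported on $E_0\cap W=W_0$. We thus obtain a homomorphism
$$
\varphi\colon G\longrightarrow\mathbb Z,\qquad\varphi[N]=\sum_i(-1)^i\chi\big(\mathscr Tor_i^E(N,\mathscr O_W)\big).
$$

**Lemma A.3.** *We have $\varphi(\theta)=\operatorname{length}_P(M)$.*

*Proof.* Consider the $\mathbb Z/2$-graded total complex of $\mathscr P\otimes\mathscr C_\bullet$. It is quasi-isomorphic to $\mathscr P\otimes\mathscr O_W$. Since $D(0)=\partial$, the latter is the complex $(L\otimes_P\mathscr O_W,\partial)$, graded modulo two.

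The filtration by Koszul degree is finite. It gives a spectral sequence whose second page consists of the sheaves $\mathscr Tor_i^E(\mathscr H^\pm,\mathscr O_W)$. All differentials are odd, so the alternating sum of the values of $\chi$ is the same on every page from the second onwards. Hence
$$
\varphi(\theta)=\sum_i(-1)^i\chi\big(\mathscr H_i(L\otimes_P\mathscr O_W)\big).
$$
By the hypercohomology spectral sequence, this is the alternating sum of the lengths of the cohomology modules of
$$
R\Gamma(W,L\otimes_P\mathscr O_W)\simeq L\otimes_PR\Gamma(W,\mathscr O_W).
$$

Since $P$ is regular local and $W$ is proper over $P$, the complex $R\Gamma(W,\mathscr O_W)$ is represented by a bounded complex $N^\bullet$ of finite free modules. The blow-up is birational, so $\sum_j(-1)^j\operatorname{rank}N^j=1$. Finally, $L\otimes_PN^\bullet$ is quasi-isomorphic to $M\otimes_PN^\bullet$, whose terms have finite length. Therefore
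$$
\varphi(\theta)=\sum_j(-1)^j\operatorname{rank}(N^j)\cdot\operatorname{length}_P(M)=\operatorname{length}_P(M).
$$
∎

Since $M\neq0$, Lemmas A.2 and A.3 contradict each other. This proves Theorem 4.4. ∎
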